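\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\labelenumi}{\upshape (\roman{enumi})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Poincar\'e duality and profinite surface groups]
{Poincar\'e duality does not characterise profinite surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

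\begin{abstract}
We construct uncountably many finitely generated prosolvable groups which
satisfy the Poincar\'e duality and the Euler characteristic formula of a
closed orientable surface, but do not come from that surface. We identify
the missing invariants as Gauss sums, and so characterise the prosolvable
completions of surface groups.
\end{abstract}

\maketitle

Eckmann, M\"uller and Linnell proved in \cite{EM}, \cite{EL} that a
discrete Poincar\'e duality group of dimension two is a surface group.
The pro-$p$ groups with this property were classified by Demushkin, Serre
and Labute (see \cite{De}, \cite{La}); the orientable ones are the
pro-$p$ completions of orientable surface groups. Wilkes \cite{Wi}
extended the classification to pairs, and Jaikin-Zapirain and Morales
\cite{JM} obtained a prosolvable version of the first result, which
concerns completions of certain abstract groups. The corresponding
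problem for profinite groups in general has remained open (cf.\
\cite[\S 8]{Mo}). We show that the expected analogue is false, already
for prosolvable groups, and we find the condition which has to be added
in the prosolvable case.

The problem needs some care in its formulation. Absolute Galois groups of
$p$-adic fields satisfy a duality in dimension two, but with a twist, and
with an Euler characteristic which depends on the prime. Also, a surface
group can be completed with respect to many classes of finite groups. The
following definitions set these known examples aside.

All modules are finite and discrete, all homomorphisms are continuous,
and $M^\vee=\Hom(M,\QZ)$. An {\it orientation} of a profinite group
$\Gamma$ is a homomorphism $\tau:H^2(\Gamma,\QZ)\to\QZ$. It defines
pairings
$$H^i(\Gamma,M)\times H^{2-i}(\Gamma,M^\vee)\to\QZ\ ,\qquad
\langle x,y\rangle=\tau(x\cup y)\ .$$
Let $g\geq 2$. We call $\Gamma$ a {\it homology surface group of genus}
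$g$ if it has an orientation such that, for every module $M$ and every
integer $i$, this is a perfect pairing of finite groups, and
$$|H^1(\Gamma,M)|=|M|^{2g-2}\,|H^0(\Gamma,M)|\,|H^2(\Gamma,M)|\ .$$
The profinite completion $\Pi_g$ of the fundamental group of a closed
orientable surface of genus $g$ is an example, because it has the same
cohomology with finite coefficients as the surface (see \cite{GJZ}). We
call a homology surface group of genus $g$ {\it standard} if it is a
quotient of $\Pi_g$. Open subgroups of homology surface groups are again
homology surface groups (Lemma \ref{lem:open}). To a simple module $M$
with an invariant nondegenerate alternating form $b$ we attach below a
Gauss sum $\gamma(\Gamma,M,b)$.

\begin{thm}\label{main}
Let $g\geq 2$.
\begin{enumerate}
\item There are $2^{\aleph_0}$ pairwise nonisomorphic prosolvable
homology surface groups of genus $g$ which are generated by $2g$ elements
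and have no standard open subgroup.
\item A prosolvable homology surface group $\Gamma$ of genus $g$ is
isomorphic to the maximal prosolvable quotient of $\Pi_g$ if and only if
$\gamma(\Gamma,M,b)=|M|^g$ for all $(M,b)$.
\item Choose an integer $n_S\geq 0$ for each nonabelian finite simple
group $S$. There is a homology surface group of genus $g$ which has, for
every $S$, exactly $n_S$ open normal subgroups with quotient $S$. It can
be chosen to be generated by $2g$ elements if no $n_S$ exceeds the
corresponding number for the free group of rank $2g$.
\end{enumerate}
\end{thm}

The groups are built as inverse limits of oriented finite groups. The use
of finite groups with a distinguished homology class, and the special
role of symplectic modules, go back to the work of Sawin and Wood
\cite{SW} in dimension three. Our Gauss sums are finite analogues of
Meyer's signature of a local system \cite{Me}, and a related
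hyperbolicity condition occurs among Koch's axioms for Demushkin
formations, used in \cite{JW}. We count lifts along a chief series in the
manner of Gasch\"utz \cite{Ga}. The classification of finite simple
groups is used only for (iii), through the fact that these groups are
generated by two elements \cite{AG}.

We write $e(t)=\exp(2\pi it)$, and use this map to identify $H^2(G,\QZ)$
with $H^2(G,\C^\times)$ for a finite group $G$. For $\rho:\Gamma\to G$ we
set $\rho_*\tau=\tau\circ\rho^*$. For a simple module $M$ we set
$h(M)=|M|^{2g}$ if the action is trivial, and $h(M)=|M|^{2g-2}$
otherwise. Thus $|H^1(\Gamma,M)|=h(M)$ for a homology surface group of
genus $g$. Duality for the modules $\Z/n\Z$ shows that the orientation of
such a group is an isomorphism, so it is unique up to a unit of $\hat\Z$.

\begin{lem}\label{lem:open}
Let $(\Gamma,\tau)$ be a homology surface group of genus $g$ and $U$ an
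open subgroup of index $n$. Then $(U,\tau\circ\mathrm{cor})$ is a
homology surface group of genus $1+n(g-1)$, and the isomorphisms
$H^i(U,V)\cong H^i(\Gamma,\Ind_U^\Gamma V)$ preserve the pairings. If
$\Gamma$ is standard, then so is $U$.
\end{lem}

\begin{proof}
Induction commutes with taking duals, and under Shapiro's isomorphisms
the cup product for $\Gamma$ is the corestriction of the cup product for
$U$. Since $|\Ind_U^\Gamma V|=|V|^n$, this proves the first statement. A
subgroup of index $n$ in $\Pi_g$ is isomorphic to $\Pi_{1+n(g-1)}$, which
proves the second.
\end{proof}

Let $M$ be an $\F_p$-vector space of order $n^2$ with a nondegenerate
alternating form $b:M\times M\to\frac1p\Z/\Z$. We recall the finite
Stone--von Neumann theorem. Up to equivalence and rescaling there is a
unique irreducible projective representation $m\mapsto W_m$ of $M$ with
$W_mW_{m'}=e(b(m,m'))W_{m'}W_m$. It has degree $n$, the $W_m$ form a
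basis of the matrix algebra, and $\tr(W_m)=0$ for $m\neq0$. It identifies
$M$ with a self-centralising subgroup of $\PGL_n(\C)$, whose normaliser
$C(M)$ satisfies $C(M)/M\cong\Sp(M)$. Let $\omega\in H^2(C(M),\QZ)$ be
the class of the preimage of $C(M)$ in $\GL_n(\C)$. If $(\Gamma,\tau)$ is
a homology surface group acting irreducibly on $M$ and preserving $b$, we
set
$$\gamma(\Gamma,M,b)=\sum_\sigma e(\tau(\sigma^*\omega))\ ,$$
where $\sigma$ runs over the homomorphisms $\Gamma\to C(M)$ which lift
$\Gamma\to\Sp(M)$. Since $H^2(\Gamma,M)=0$, such lifts exist, and they
form a torsor under the group of cocycles $Z^1(\Gamma,M)$. Changing
$\tau$ replaces $\gamma$ by a Galois conjugate. In particular, a rational
value of $\gamma$ does not depend on $\tau$.

Suppose that $p$ is odd. By the existence of the Weil representation
\cite{Ge}, we have $C(M)=M\rtimes\Sp(M)$, and $\omega$ is the class of
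the cocycle $((m,u),(m',u'))\mapsto\frac12b(m,um')$, where $\frac12$
denotes the inverse of $2$ modulo $p$. Identifying $M$ with $M^\vee$ by
means of $b$ turns the pairing on $H^1(\Gamma,M)$ into a nondegenerate
symmetric form. As there are $|M|$ coboundaries, we obtain
\begin{equation}\label{eq:odd}
\gamma(\Gamma,M,b)=|M|\sum_{z\in H^1(\Gamma,M)}
e(\tfrac12\langle z,z\rangle)\ .
\end{equation}

The next computation is of the kind which underlies the twisted
Frobenius--Mednykh formula \cite{Tu}.

\begin{lem}\label{lem:standard}
If $\Gamma$ is a standard homology surface group of genus $g$, then
$\gamma(\Gamma,M,b)=|M|^g$ for all $(M,b)$.
\end{lem}

\begin{proof}
Suppose first that $\Gamma=\Pi_g$. Choose matrices $A_i$, $B_i$, for
$1\leq i\leq g$, lifting the images in $\Sp(M)$ of the usual generators.
For $(m_i,m_i')\in M^{2g}$, the product
$X=\prod_i[A_iW_{m_i},B_iW_{m_i'}]$ is a scalar multiple of some $W_m$.
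The tuple defines a lift $\sigma$ precisely when $X$ is a scalar, and the
scalar is then $e(\tau(\sigma^*\omega))$, for the appropriate sign of
$\tau$. Otherwise $\tr(X)=0$. Hence $\gamma=\frac1n\sum\tr(X)$, summed
over all tuples. For every matrix $Y$ we have
$$\sum_m W_mYW_m^{-1}=n\tr(Y)\cdot 1\ ,\qquad
\sum_m\tr(YW_m)W_m^{-1}=nY\ ,$$
as one checks on the basis $(W_m)$. Therefore
$$\sum_{m,m'}[AW_m,BW_{m'}]=n\sum_{m'}\tr(BW_{m'})W_{m'}^{-1}B^{-1}
=n^2\cdot1$$
for all invertible $A$ and $B$. This gives $\gamma=n^{2g}=|M|^g$.

In general, let $f:\Pi_g\to\Gamma$ be surjective. For every simple
$\Gamma$-module, inflation on $H^1$ is an injective map between groups of
the same order, and so is bijective. Taking cup products with
coefficients $\Z/p\Z$, we see that the map $f^*$ on $H^2(-,\QZ)\cong\QZ$
is nonzero on the elements of order $p$, for every $p$. Thus it is an
isomorphism, and we may orient $\Gamma$ by the image of the orientation
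of $\Pi_g$. The two groups have the same number $|M|h(M)$ of lifts to
$C(M)$. So every lift for $\Pi_g$ factors through $\Gamma$, and the two
Gauss sums are equal.
\end{proof}

\begin{pro}\label{pro:count}
Let $(\Gamma,\tau)$ be a homology surface group of genus $g$ and let $G$
be a finite solvable group. Suppose that $\gamma(\Gamma,A,b)=|A|^g$
whenever $A$ is a minimal normal subgroup of a quotient $H$ of $G$, the
form $b$ on $A$ is $H$-invariant, nondegenerate and alternating, and
$\Gamma$ acts through a surjection onto $H/A$. Then $\Gamma$ and $\Pi_g$
have the same number of surjections onto $G$.
\end{pro}

\begin{proof}
For $\alpha\in H^2(G,\QZ)$ set
$Z(G,\alpha)=\sum_\sigma e(\tau(\sigma^*\alpha))$, where $\sigma$ runs
over the surjections $\Gamma\to G$. We show by induction on $|G|$ that
this is a finite sum whose value depends only on $g$, $G$ and $\alpha$.
As $\Pi_g$ satisfies the hypothesis by Lemma \ref{lem:standard}, the case
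$\alpha=0$ then gives the result.

We may assume $G\neq1$. Let $A$ be a minimal normal subgroup and
$\bar G=G/A$. For a surjection $\rho:\Gamma\to\bar G$, let $S(\rho)$ be
the sum of the $e(\tau(\sigma^*\alpha))$ over all lifts
$\sigma:\Gamma\to G$ of $\rho$. The image of a lift is either $G$ or a
complement $L$ of $A$. Hence
$$\sum_\rho S(\rho)=Z(G,\alpha)+\sum_L Z(L,\alpha|_L)\ .$$
The induction hypothesis applies to each $L\cong\bar G$. By Fourier
inversion on the finite group $H^2(\bar G,\QZ)$, it also determines the
number of $\rho$ with a given value of $\rho_*\tau$. So it suffices to
show that, for fixed $g$, $G$, $A$ and $\alpha$, the sum $S(\rho)$
depends only on $\rho_*\tau$. The alternating form
$b(a,a')=\alpha(a,a')-\alpha(a',a)$ on $A$ is $G$-invariant, and hence is
either nondegenerate or zero.

Suppose that $b$ is nondegenerate. Let $\tilde G$ be the central
extension of $G$ by $\C^\times$ defined by $\alpha$. The preimage
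$\tilde A$ of $A$ has a unique irreducible representation in which
$\C^\times$ acts by its own scalars. By Clifford theory, this extends to
a projective representation of $\tilde G$ whose factor set is inflated
from a cocycle $\beta$ of $\bar G$. We obtain a homomorphism
$j:G\to C(A)$ which is the identity on $A$ and satisfies
$j^*\omega=\alpha+\inf(\beta)$. It identifies $G$ with the fibre product
of $C(A)$ and $\bar G$ over $\Sp(A)$. Thus $\sigma\mapsto j\circ\sigma$
is a bijection between the two sets of lifts, and
$$S(\rho)=e(-(\rho_*\tau)(\beta))\,\gamma(\Gamma,A,b)
=e(-(\rho_*\tau)(\beta))\,|A|^g\ .$$

Suppose that $b=0$. Let $c\in H^2(\bar G,A)$ be the class of $G$. Lifts
of $\rho$ exist if and only if $\rho^*c=0$. By duality, this holds if and
only if $(\rho_*\tau)(f_*c)=0$ for all $f\in H^0(\bar G,A^\vee)$. In that
case the lifts form a torsor under $Z^1(\Gamma,A)$, a group of order
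$h(A)|A:A^G|$. So the number of lifts depends only on $\rho_*\tau$.

Let now $\tilde G$ be the central extension of $G$ by $\QZ$ defined by
$\alpha$. The preimage of $A$ is abelian, so there is a homomorphic
section $s:A\to\tilde G$. For $u\in G$ with preimage $\tilde u$, the
element $\tilde us(a)\tilde u^{-1}s(ua)^{-1}$ of $\QZ$ has the form
$y(u)(ua)$, and this defines a cocycle $y\in Z^1(\bar G,A^\vee)$. If $y$
is a coboundary, then $s$ can be chosen with normal image. In that case
$\alpha=\inf(\beta)$ for some $\beta\in H^2(\bar G,\QZ)$, and every lift
contributes $e((\rho_*\tau)(\beta))$.

If $y$ is not a coboundary, then $\rho^*y\neq0$ in $H^1(\Gamma,A^\vee)$,
as $\rho$ is surjective. Let $\sigma$ be a lift of $\rho$, and let
$\tilde\sigma:\Gamma\to\tilde G$ be a locally constant map lifting
$\sigma$. For $z\in Z^1(\Gamma,A)$, the map
$u\mapsto s(z(u))\tilde\sigma(u)$ lifts the homomorphism $z\sigma$, and
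comparing factor sets gives
$$(z\sigma)^*\alpha=\sigma^*\alpha+\rho^*y\cup z\ .$$
By duality, $z\mapsto e(\tau(\rho^*y\cup z))$ is a nontrivial linear
character of $Z^1(\Gamma,A)$. Hence $S(\rho)=0$.
\end{proof}

For the constructions we need to recognise duality from the simple
modules. The argument is the one used by Serre for pro-$p$ groups.

\begin{lem}[cf.\ {\cite[I.4.5]{Se}}]\label{lem:criterion}
Let $(\Gamma,\tau)$ be an oriented profinite group, and denote by
$d^i_M:H^i(\Gamma,M)\to H^{2-i}(\Gamma,M^\vee)^\vee$ the map given by the
pairing. Suppose that for every simple module $M$ we have
$|H^1(\Gamma,M)|=h(M)$, the map $d^1_M$ is bijective and $d^2_M$ is
injective. Then $\Gamma$ is a homology surface group of genus $g$, and it
has cyclic quotients of all finite orders.
\end{lem}

\begin{proof}
The maps $d^i$ commute up to sign with connecting homomorphisms. By
induction on the length of $M$ and the two four lemmas, $H^1(\Gamma,M)$
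is finite, $d^1_M$ is surjective and $d^2_M$ is injective, for all $M$.
Comparing orders for $M$ and $M^\vee$ shows that $d^1_M$ is bijective.

The injectivity of $d^2$ implies that
$H^2(\Gamma,\Z/p\Z)\to H^2(\Gamma,\QZ)$ is injective for each prime $p$.
Hence $H^1(\Gamma,\QZ)$ is divisible. It has elements of every prime
order, so $\Gamma$ has cyclic quotients of all orders.

Let $U_0$ be the kernel of the action on a module $M$. By the previous
paragraph there is an open normal subgroup $U\leq U_0$ such that $|M|$
divides $|U_0:U|$. Let $M'$ be the kernel of the augmentation
$M\otimes\Z[\Gamma/U]\to M$. On fixed points the augmentation is the norm
map of $\Gamma/U$ on $M$, which is zero. So the connecting map
$H^0(\Gamma,M)\to H^1(\Gamma,M')$ is injective. Since $d^1_{M'}$ is
injective, so is $d^0_M$. Now $d^0_M$ is the transpose of $d^2_{M^\vee}$,
and therefore both are bijective.

It follows that $H^2(\Gamma,-)$ is right exact, and hence that
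$H^i(\Gamma,-)=0$ for $i>2$. The Euler characteristic formula holds for
simple modules, and so for all modules by multiplicativity.
\end{proof}

Let $(G,\tau)$ be an oriented finite group. A {\it cover} of it is an
oriented finite group $(G',\tau')$ with a surjection $G'\to G$ sending
$\tau'$ to $\tau$. Inflation along a cover is injective on $H^1$ and
preserves the pairings. Suppose that the kernel is a simple $G$-module
$A$, and let $M$ be a simple $G'$-module. If $A$ acts nontrivially on
$M$, then $M^A=0$ and $|A|$ is prime to $|M|$, so $H^1(G',M)=0$.
Otherwise there is an exact sequence
\begin{equation}\label{eq:inf}
0\to H^1(G,M)\to H^1(G',M)\to\Hom_G(A,M)\to H^2(G,M)\ ,
\end{equation}
in which the last map is given by the extension class. So inflation is
bijective unless $M\cong A$ and the extension splits.

For any $G$-modules $V$ and $M$ we have
$$H^1(V\rtimes G,M)=H^1(G,M)\oplus\Hom_G(V,M)\ ,$$
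where $f\in\Hom_G(V,M)$ stands for the cocycle $(v,u)\mapsto f(v)$. Given
$v,v'\in V$, we define an orientation of $V\rtimes G$ by
$$\tau_{v,v'}(\alpha)=\tau(\alpha|_G)+\alpha(v,v')-\alpha(v',v)\ .$$
This is a cover of $(G,\tau)$. The inflated cocycles vanish on $V$ and
the cocycles $f$ vanish on $G$, so these two kinds of classes are
orthogonal. For $f\in\Hom_G(V,M)$ and $f'\in\Hom_G(V,M^\vee)$ we have
\begin{equation}\label{eq:torus}
\langle f,f'\rangle=f'(v')(f(v))-f'(v)(f(v'))\ .
\end{equation}
We also need orientations for which the two kinds of classes are not
orthogonal.

\begin{lem}\label{lem:prescribe}
Let $(G,\tau)$ be an oriented finite group and $M$ a $G$-module. Let
$x\in H^1(M\rtimes G,M)$ be the class of $\mathrm{id}_M$. For every
homomorphism $\varphi:H^1(G,M^\vee)\to\QZ$ there is a cover
$(M\rtimes G,\tau')$ such that $\langle x,y\rangle=\varphi(y)$ for all
$y\in H^1(G,M^\vee)$.
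\end{lem}

\begin{proof}
As $\QZ$ is divisible, it suffices to show that the map
$$H^2(G,\QZ)\oplus H^1(G,M^\vee)\to H^2(M\rtimes G,\QZ)$$
sending $(\beta,y)$ to $\inf(\beta)+x\cup y$ is injective. If $(\beta,y)$
is in the kernel, then restriction to $G$ gives $\beta=0$. Thus
$(x\cup y)(u,v)=\psi(u)+\psi(v)-\psi(uv)$ for some function $\psi$. The
left side vanishes for $v\in M$, so $\psi(uv)=\psi(u)+\psi(v)$ in that
case, and in particular $\mu=\psi|_M$ lies in $M^\vee$. For $m\in M$ and
$u\in G$ we get
$$y(u)(m)=\psi(m)+\psi(u)-\psi(u\cdot u^{-1}mu)=\mu(m)-(u\mu)(m)\ .$$
So $y$ is a coboundary.
\end{proof}

We say that a simple $G$-module $M$ is {\it complete} if the pairing of
$H^1(G,M)$ with $H^1(G,M^\vee)$ is perfect and $|H^1(G,M)|=h(M)$. We say
that $M$ is {\it fresh} if this pairing is zero and
$|H^1(G,M)|\,|H^1(G,M^\vee)|\leq h(M)$. Both conditions are symmetric in
$M$ and $M^\vee$. We call $(G,\tau)$ {\it admissible} if every simple
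module, in every characteristic, is complete or fresh. The trivial group
is admissible.

The ring $E=\End_G(M)$ of a simple module $M$ is a finite field. We say
that $M$ is of {\it symplectic type} if its characteristic $p$ is odd and
it has an invariant nondegenerate alternating $E$-bilinear form
$B:M\times M\to E$. The invariant nondegenerate forms with values in
$\QZ$ are then the forms $b=\frac1p\Tr_{E/\F_p}(\lambda B)$ with
$\lambda\in E^\times$.

\begin{lem}\label{lem:complete}
Let $(G,\tau)$ be admissible and let $M$ be a fresh simple module.
\begin{enumerate}
\item There is an admissible cover $(G',\tau')$, obtained by finitely
many split extensions with kernel $M$ or $M^\vee$, for which $M$ is
complete. If $G$ is generated by $2g$ elements, then so is $G'$.
\item Suppose that $M$ is of symplectic type and $H^1(G,M)=0$, and let
$\varepsilon=\pm1$. Then the cover can be chosen so that, for every $b$,
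$$\sum_{z\in H^1(G',M)}e(\tfrac12\langle z,z\rangle)
=\varepsilon\,|M|^{g-1}\ .$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\End_G(M)$ act on $M^\vee$ by transposition, and write
$h(M)=|E|^T$. The integer $T$ is even. The pairing of $H^1(G,M)$ with
$H^1(G,M^\vee)$ is the trace of an $E$-bilinear pairing, and we take
dimensions and ranks over $E$. Set
$$\nu=\dim H^1(G,M)+\dim H^1(G,M^\vee)-\mathrm{rank}\ .$$
Since $M$ is fresh, we have $\nu\leq T$, and $\nu$ is even if
$M\cong M^\vee$.

We first make the pairing perfect without changing $\nu$. If its radical
in $H^1(G,M^\vee)$ is nonzero, apply Lemma \ref{lem:prescribe} with a map
$\varphi$ which is nonzero on this radical. This adds to the matrix of
the pairing a row which does not lie in its row space. If
$M\not\cong M^\vee$, then one dimension and the rank increase by one. If
$\theta:M\to M^\vee$ is an isomorphism, then the class $\theta_*x$ adds a
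column as well. For $z,z'\in H^1(M\rtimes G,M)$ we have
$\langle z,\theta_*z'\rangle=-\langle z',\theta^\vee_*z\rangle$, where
$\theta^\vee$ is the transpose of $\theta$. So $\theta^\vee_*$ maps the
old radical in $H^1(G,M)$ onto that in $H^1(G,M^\vee)$, and $\theta_*x$
pairs nontrivially with the former. Thus the new column does not lie in
the old column space, both dimensions increase by one, and the rank
increases by two. In either case $\nu$ is unchanged. A nonzero radical in
$H^1(G,M)$ is treated in the same way, with $M$ and $M^\vee$ exchanged.
The rank is at most $\nu$, so after finitely many steps we have a perfect
pairing of spaces of dimension $\nu$.

Next take $V=M\oplus M^\vee$, choose $m\in M$ and $\mu\in M^\vee$ with
$\mu(m)\neq0$, and pass to $(V\rtimes G,\tau_{m,\mu})$. Write $f_1$,
$f_1'$ and $f_2$, $f_2'$ for the restrictions of $f$, $f'$ to $M$ and
$M^\vee$. Then \eqref{eq:torus} reads
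$$\langle f,f'\rangle=\mu\bigl((f_2')^\vee f_1m\bigr)
-\mu\bigl(f_2^\vee f_1'm\bigr)\ ,$$
and the second term occurs only if $M\cong M^\vee$. Since
$\lambda\mapsto\mu(\lambda m)$ is a nonzero additive map on the field
$E$, each term is a perfect pairing. So the whole pairing remains
perfect, and the dimension increases by two if $M\cong M^\vee$ and by one
otherwise. We repeat this until the dimension is $T$. Then $M$ is
complete.

In the situation of (ii) we proceed differently, and make $T$ successive
extensions with $V=M$ and orientations $\tau_{m_i,m_i'}$. The elements
$c_i=B(m_i,m_i')$ can be prescribed arbitrarily in $E^\times$. By
\eqref{eq:torus}, the space $H^1(G',M)$ has an orthogonal basis
$x_1,\dots,x_T$ such that, for $b=\frac1p\Tr(\lambda B)$ and
$z=\sum a_ix_i$,
$$\tfrac12\langle z,z\rangle
=\tfrac1p\Tr\Bigl(\lambda\sum_ic_ia_i^2\Bigr)\ .$$
So $M$ is complete. Let $\eta$ be the quadratic character of $E$. As $T$
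is even, the sum in (ii) equals
$\eta(c_1\cdots c_T)\,(\eta(-1)|E|)^{T/2}$. This is independent of
$\lambda$, and a suitable choice of $c_1$ gives it the sign
$\varepsilon$.

In both constructions, by \eqref{eq:inf} and the sentences preceding it,
the simple $G$-modules other than $M$ and $M^\vee$ keep their groups
$H^1$ and their pairings, and all new simple modules have $H^1=0$. Hence
$(G',\tau')$ is admissible.

Finally, consider one of the extensions $A\rtimes H$ used above, with $A$
simple, and a generating $2g$-tuple of $H$. It has $|A|^{2g}$ lifts.
Those which do not generate $A\rtimes H$ correspond bijectively to the
complements of $A$. Since $|H^1(H,A)|<h(A)$, the number of complements is
$$|Z^1(H,A)|<h(A)\,|A:A^H|\leq|A|^{2g}\ ,$$
and so $A\rtimes H$ is generated by $2g$ elements.
\end{proof}

\begin{lem}\label{lem:kill}
Let $(G,\tau)$ be admissible.
\begin{enumerate}
\item Let $M$ be simple and let $c\in H^2(G,M)$ be a nonzero class with
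$d^2_M(c)=0$. The extension $G'$ defined by $c$ has an orientation making
it an admissible cover, and $c$ inflates to zero on $G'$. If $G$ is
generated by $2g$ elements, then so is $G'$.
\item If $S$ is a nonabelian finite simple group, then $G\times S$, with
the orientation $\alpha\mapsto\tau(\alpha|_G)$, is an admissible cover.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The kernel of inflation $H^2(G,\QZ)\to H^2(G',\QZ)$ consists of the
classes $f_*c$ with $f\in H^0(G,M^\vee)$. By hypothesis $\tau$ vanishes
on these, so it extends to an orientation of $G'$. The extension does not
split, and so admissibility follows from \eqref{eq:inf}. For the same
reason no proper subgroup of $G'$ maps onto $G$, which proves the
statement on generators. The class of an extension always inflates to
zero on that extension.

(ii) Let $M$ be a simple module for $G\times S$. If $S$ acts trivially,
then inflation on $H^1$ is bijective, because $S$ is perfect. If both
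factors act nontrivially, then $H^1(G\times S,M)=0$ by the K\"unneth
formula over a splitting field. Suppose that $G$ acts trivially and $S$
does not. A cocycle maps $G$ into $M^S=0$. Hence the pairing is zero, and
$H^1(G\times S,M)=H^1(S,M)$. Since $S$ is generated by two elements, this
group has order at most $|M|^2/|M|=|M|$. The same holds for $M^\vee$, and
$|M|^2\leq h(M)$, so $M$ is fresh.
\end{proof}

\begin{pro}\label{pro:exist}
Theorem \ref{main} {\rm(iii)} holds. Moreover, for every set $\pi$ of odd
primes there is a prosolvable homology surface group $\Gamma_\pi$ of
genus $g$, generated by $2g$ elements, such that for every simple module
$M$ of symplectic type, of characteristic $p$, and every $b$,
$$\gamma(\Gamma_\pi,M,b)=\begin{cases}-|M|^g&\text{if }p\in\pi,\\
\phantom{-}|M|^g&\text{if }p\notin\pi.\end{cases}$$
\end{pro}

\begin{proof}
We construct a tower of admissible covers
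$1=G_0\leftarrow G_1\leftarrow\cdots$. Each $G_n$ gives rise to countably
many tasks: to make a simple $G_n$-module $M$ complete, and to make a
class $c\in H^2(G_n,M)$ with $d^2_M(c)=0$ inflate to zero. At any later
stage such a task either has been achieved or can be achieved by Lemma
\ref{lem:complete} or Lemma \ref{lem:kill} (i). Once achieved it remains
so, since we make no further split extension by a module which is
complete. By a diagonal enumeration we arrange that every task is
achieved.

Let $\Gamma$ be the inverse limit. Its cohomology groups are the direct
limits of those of the $G_n$. So $\Gamma$ inherits an orientation, and
the hypotheses of Lemma \ref{lem:criterion} hold. Thus $\Gamma$ is a
homology surface group of genus $g$. It is prosolvable and generated by
$2g$ elements, because all the $G_n$ are solvable and so generated.

In this tower a simple module has $H^1=0$ until the step which makes it
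complete. For modules of symplectic type we may therefore always use
Lemma \ref{lem:complete} (ii), with $\varepsilon=-1$ precisely when
$p\in\pi$. By \eqref{eq:odd}, this produces $\Gamma_\pi$.

For Theorem \ref{main} (iii) we add, for each $S$, exactly $n_S$ tasks
asking for a direct product with $S$ as in Lemma \ref{lem:kill} (ii).
Such a step increases the number of normal subgroups with quotient $S$ by
one, and no other step changes this number. Let $F$ be free of rank $2g$
and let $F\to G_n$ be surjective. If $G_n$ has fewer normal subgroups
with quotient $S$ than $F$ has, then some surjection $F\to S$ does not
factor through $G_n$, and $F\to G_n\times S$ is surjective. This proves
the statement on generators.
\end{proof}

The last lemma shows that these signs can be seen in arbitrarily small
open subgroups.

\begin{lem}\label{lem:deep}
Let $\Gamma$ be a homology surface group of genus $g$, let $N$ be an open
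subgroup, and let $p$ be an odd prime. There are an open subgroup
$U\leq N$ and a simple $U$-module $V$ of symplectic type and
characteristic $p$ such that $\Ind_U^\Gamma V$ is simple of symplectic
type.
\end{lem}

\begin{proof}
By Lemmas \ref{lem:open} and \ref{lem:criterion}, the group $N$ maps onto
$\Z/4\Z$. So there is an open normal subgroup $K$ of $\Gamma$, contained
in $N$, such that $N/K$ has an element $t$ of order $4$. Set
$G=\Gamma/K$, let $U$ be the preimage of $\langle t\rangle$, and choose a
prime $r$ not dividing $p|G|$. For every simple $\F_rG$-module $X$, the
group
$$\Hom_G(K/[K,K]K^r,X)=H^1(\Gamma,X)$$
has order at least $|X|$. Hence the semisimple module $\Hom(K,\F_r)$
contains a free submodule $\F_rG\phi_0$. Set $\phi=(1-t+t^2-t^3)\phi_0$.
An element $u\in G$ maps $\phi$ to a scalar multiple of itself only if
$u\in\langle t\rangle$, and $t\phi=-\phi$.

It follows that $U/\ker(\phi)$ is the dicyclic group of order $4r$. Let
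$\zeta\in\bar\F_p$ have order $r$, and let $E=\F_p(\zeta+\zeta^{-1})$.
The dicyclic group has a faithful absolutely irreducible representation
of degree two and determinant one, in which $k\in K$ has the eigenvalues
$\zeta^{\pm\phi(k)}$. Its traces generate $E$, so it is afforded by an
$EU$-module $V$. The determinant is an invariant alternating form on $V$,
and it induces one on $M=\Ind_U^\Gamma V$.

The restriction of $M\otimes_E\bar\F_p$ to $K$ is the sum of the linear
characters $\zeta^{u\phi}$, for $u\in G/\langle t^2\rangle$. These are
distinct and transitively permuted by $\Gamma$, so $M$ is absolutely
simple over $E$. The $i$-th Frobenius twist of $M$ is isomorphic to $M$
only if $p^i\phi$ is conjugate to $\phi$. This forces $p^i\equiv\pm1$
modulo $r$, so that the $i$-th power of Frobenius is trivial on $E$.
Therefore $M$ is simple over $\F_p$, with endomorphism ring $E$. The same
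argument applies to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (iii) is contained in Proposition \ref{pro:exist}. The condition in
(ii) is necessary by Lemma \ref{lem:standard}. If it holds, then by
Proposition \ref{pro:count} the group $\Gamma$ has the same finite
quotients as the maximal prosolvable quotient of $\Pi_g$. A finitely
generated profinite group is determined among all profinite groups by its
finite quotients \cite[\S 3.2]{RZ}, and (ii) follows.

For (i), consider the groups $\Gamma_\pi$ with $\pi\neq\emptyset$. By
Lemma \ref{lem:deep} they have simple modules of symplectic type in every
odd characteristic. So the isomorphism class of $\Gamma_\pi$ determines
$\pi$. Let $N$ be open in $\Gamma_\pi$, let $p\in\pi$, and choose $U$ and
$V$ as in Lemma \ref{lem:deep}. By Lemma \ref{lem:open} and
\eqref{eq:odd}, the Gauss sums of $V$ and of $\Ind_U^{\Gamma_\pi}V$ have
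the same sign, which is negative. Hence $U$ is not standard by Lemma
\ref{lem:standard}, and $N$ is not standard by Lemma \ref{lem:open}.
\end{proof}

\begin{rem}
We do not know whether any $\Gamma_\pi$ with $\pi\neq\emptyset$ is the
profinite or prosolvable completion of a finitely generated abstract
group. In particular, Theorem \ref{main} does not decide whether a
finitely generated residually finite group whose profinite completion is
a homology surface group has to be a surface group. Nor does it
characterise $\Pi_g$ itself; part (iii) shows only that duality gives no
control over the numbers of nonabelian simple quotients.
\end{rem}

Finally, we note that the Gauss sums impose no condition on quotients of
odd order. So Demushkin's theorem does extend from pro-$p$ groups to
prosolvable groups of odd order, and the groups in Theorem \ref{main}
cannot be told apart from $\Pi_g$ by the maximal pro-$p$ quotients of
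their open subgroups.

\begin{pro}
Let $\Gamma$ be a homology surface group of genus $g$, and let $G$ be a
finite group which is supersolvable, or solvable of odd order. Then
$\Gamma$ and $\Pi_g$ have the same number of surjections onto $G$.
Consequently they have isomorphic maximal prosolvable quotients of odd
order, and isomorphic maximal pro-$p$ quotients for every prime $p$.
\end{pro}

\begin{proof}
We check the hypothesis of Proposition \ref{pro:count}. It is vacuous if
$G$ is supersolvable, since the chief factors then have prime order.
Suppose that $|G|$ is odd, and let $(A,b)$ be as in that hypothesis.
Taking adjoints with respect to $b$ defines an automorphism $*$ of
$E=\End_\Gamma(A)$ of order at most two. If $*$ were trivial, then $A$
would be a nontrivial self-dual absolutely simple module over $E$ for a
group of odd order. This is impossible by Brauer's permutation lemma,
because such a group has no nontrivial real conjugacy class.

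So $*$ has order two, and the symmetric form on $H^1(\Gamma,A)$ is the
trace of a nondegenerate hermitian form over $E$. Its dimension
$(2g-2)\dim_E(A)$ is even, so it has a totally isotropic subspace of half
the dimension. The sum in \eqref{eq:odd} is therefore
$|H^1(\Gamma,A)|^{1/2}$, and $\gamma(\Gamma,A,b)=|A|^g$. The last
statement follows as in the proof of Theorem \ref{main} (ii).
\end{proof}

\end{document}
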